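\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Kesten's bound is optimal for DLA with bounded sticking probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the growth exponents of Diffusion Limited Aggregation (DLA) on $\BZ^d$, $d\ge2$, with sticking probabilities that are bounded below. There is an $\eps>0$ such that, for every $\beta\in[1/d,2/(d+1)]$, some lattice invariant sticking probability with values in $[\eps,1]$ produces an aggregate of radius $n^{\beta+o(1)}$. No other exponent is possible. For $\beta=1/d$ the aggregate can be made to converge to a Euclidean ball.
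\end{abstract}

\maketitle

\section{Introduction}

In the Diffusion Limited Aggregation (DLA) of Witten and Sander \cite{WS}, particles come from infinity one at a time, perform simple random walk on $\BZ^d$, and stop at the first site adjacent to the aggregate. The central problem is to find the exponent $\beta$ for which $n$ particles form a cluster of radius $n^\beta$. Counting sites gives $\beta\ge1/d$, and Kesten \cite{K1,K2,K3} proved that $\beta\le2/(d+1)$. Neither exponent has been improved since, and a ball of low density has not been excluded as the limit shape. See \cite{DJ} for the current state of knowledge.

Kesten's argument and its later versions \cite{BY,BoW,LS} rest on estimates of harmonic measure in which constant factors play no role. So does the domination of half plane DLA and of stationary DLA by an interface process \cite{PZ,PYZ}. How much more can be deduced from knowing the attachment law up to constants? Equivalently, what can happen if an arriving particle sticks with some probability in $[\eps,1]$? There are reasons to hope for more than the two known bounds. Smooth fronts are unstable under Laplacian growth \cite{MS}, which suggests $\beta>1/d$. The causality argument of Ball and Witten \cite{BW} suggests $\beta\le1/(d-1)$, which is stronger than Kesten's bound for $d\ge4$.

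In this paper we show that the two known bounds are the complete answer. In every dimension, every exponent between them is attained by a sticking probability that is bounded below. Moreover such a sticking probability can suppress the instability, so that the aggregate becomes round. Hence the fractal dimension is not determined by the order of magnitude of the growth probabilities, and any improvement of either exponent for DLA must use finer information. We do not obtain such an improvement here.

The closest earlier results that we know are the following. Simulations and heuristics indicate the exponent $2/3$ for planar DLA with anisotropic sticking \cite{BBRT,MCE}. The Hastings--Levitov$(0)$ model has a disc as its small particle limit \cite{NT}, and its stationary version grows linearly with tight particle sizes \cite{BPT}, but those sizes are not confined to a compact subset of $(0,\infty)$. Our proof borrows from G\'acs \cite{Gacs} the idea of a hierarchy in which each level corrects the rare failures of the level below. It also uses the odometer function familiar from internal growth models \cite{LP}, and the Derman--Strauch reduction of a control with memory to a Markov one \cite{DS}.

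\section{Statement of Result}

Let $d\ge2$. For a finite connected set $A\subset\BZ^d$, let $\partial A$ be its outer vertex boundary, $\omega_A$ the harmonic measure from infinity on $\partial A$, and $\rad A=\max_{x\in A}|x|$. An {\bf $\eps$-sticking rule} is a function $p(A,x)\in[\eps,1]$, $x\in\partial A$, such that $p(gA,gx)=p(A,x)$ for every isometry $g$ of $\BZ^d$, translations included. DLA with rule $p$ is the Markov chain with $A_1=\{0\}$ and
\[
\prob\big(A_{n+1}=A\cup\{x\}\mid A_n=A\big)=\frac{p(A,x)\,\omega_A(x)}{\sum_{y\in\partial A}p(A,y)\,\omega_A(y)}.
\]
Thus a particle that arrives at $x$ sticks with probability $p(A,x)$ and is otherwise discarded. Ordinary DLA is the case $p\equiv1$.

\begin{theorem}\label{thm:range}
Let $d\ge2$.
\begin{enumerate}[(i)]
\item For every $\eps>0$ and every $\eps$-sticking rule, almost surely
\[
\frac1d\le\liminf_{n\to\infty}\frac{\log\rad A_n}{\log n}\le\limsup_{n\to\infty}\frac{\log\rad A_n}{\log n}\le\frac2{d+1}.
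\]
\item There is an $\eps=\eps(d)>0$ such that for every $\beta\in[\frac1d,\frac2{d+1}]$ there is an $\eps$-sticking rule for which almost surely
\[
\lim_{n\to\infty}\frac{\log\rad A_n}{\log n}=\beta.
\]
\end{enumerate}
\end{theorem}

Part (i) is essentially Kesten's theorem, and we include a short proof. Part (ii) is the main result. At its lower endpoint we also identify the shape.

\begin{theorem}\label{thm:ball}
For $\beta=1/d$ the rule in Theorem \ref{thm:range}(ii) can be chosen so that, almost surely, there are points $z_n\in\BR^d$ for which $2(A_n-z_n)/\diam A_n$ converges to the closed Euclidean unit ball in the Hausdorff metric.
\end{theorem}

\begin{remark}
The rules we construct depend on the whole cluster $A$. We do not know whether rules of finite range suffice, or whether $\eps$ can be taken close to $1$. In Theorem \ref{thm:ball} the radius is $n^{1/d+o(1)}$, and we do not claim that the density is positive.
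\end{remark}

\section{Preliminaries}

Throughout, $B(z,\varrho)$ is a closed Euclidean ball, and $c,C$ are positive constants that depend only on $d$. The value of a lattice function at a point of $\BR^d$ means its value at a nearest site. We write $\Delta f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x))$.

Let $A$ be finite and connected with $0\in A$, let $K=A\cup\partial A$, and let $\tau$ be the hitting time of $K$ by a simple random walk $X$. With $\mathfrak a$ the potential kernel, define
\[
u_A(x)=\prob_x(\tau=\infty)\quad(d\ge3),\qquad u_A(x)=\mathfrak a(x)-\ev_x\mathfrak a(X_\tau)\quad(d=2).
\]
The function $u=u_A$ is nonnegative, vanishes on $K$, is harmonic off $K$, and decreases as $A$ increases. The function $e_A=\Delta u_A$ is supported on $\partial A$ and is proportional to $\omega_A$. Its total mass is $\capa K$ if $d\ge3$ and $1$ if $d=2$. We call a subset of $\BR^d$ {\bf empty} if it contains no site of $K$.

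We use the following standard facts. The first four are the Harnack inequality and gambler's ruin estimates for annuli \cite[Chapter 6]{LL}, the fifth contains Kesten's Beurling estimate \cite{K1}, and the last is strong approximation \cite[Chapter 7]{LL}. There are $H\ge2$ and $r_*$, depending only on $d$, such that for $\varrho,b,m\ge r_*$:
\begin{enumerate}[(P1)]
\item If $f\ge0$ is harmonic in $B(z,\varrho)$, then $f(y)\le Hf(y')$ for all sites $y,y'\in B(z,\varrho/2)$.
\item If $B(z,\varrho)$ is empty and $|y-z|\le\varrho-b$, then $u(y)\ge c\,(b/\varrho)\,u(z)$.
\item If $u\le\theta$ on $B(z,\varrho)$, $u\le U$ on $B(z,2\varrho)$ and $b\le\varrho/2$, then $u\le\theta+CUb/\varrho$ on $B(z,\varrho+b)$.
\item We have $u(x)\le C\log(2+|x|)$. If $K\subset B(0,\varrho)$, $\eta\varrho\ge r_*$ and $|x|\ge(1+\eta)\varrho$, then $u(x)\ge c(\eta)>0$.
\item We have $e_A\le1$. If $d=2$, then $e_A\le C(1+\rad A)^{-1/2}$.
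\item Simple random walk can be coupled with a Brownian motion so that, with probability at least $1-1/m$, they stay within $C\log m$ of each other until the Brownian motion has moved distance $m$.
\end{enumerate}

It is convenient to work in continuous time and to allow memory. A {\bf controlled aggregate} is a process $V_t$ with $V_0=\{0\}$ in which a particle attaches at $x$ at rate $p_t(x)e_{V_t}(x)$. Here $p_t(x)\in[\eps,1]$ is predictable for some filtration $(\CF_t)$. We write $K_t,u_t,e_t$ for the objects associated with $V_t$. Since $u_t$ decreases, an upper bound on $u$ remains true at all later times. In the next two lemmas $\sigma$ is a finite stopping time.

\begin{lemma}\label{lem:speed}
Suppose that $e_t\le\lambda$ for all $t\ge\sigma$. Then for every integer $m\ge1$,
\[
\prob\big(\rad V_{\sigma+m/(20d\lambda)}\ge\rad V_\sigma+m\mid\CF_\sigma\big)\le|V_\sigma|\,(e/10)^m.
\]
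\end{lemma}

\begin{proof}
On this event some path of $m$ sites, starting next to $V_\sigma$, is filled in order within time $t=m/(20d\lambda)$. There are at most $|V_\sigma|(2d)^m$ paths. Each is filled with probability at most $(\lambda t)^m/m!\le(e/20d)^m$.
\end{proof}

\begin{lemma}\label{lem:volume}
Let $d\ge3$, $s\ge s_0(d,\eps)$ and $1\le\ell\le s^2$. On the event $\{\rad V_\sigma\ge\ell\}$,
\[
\prob\big(|V_{\sigma+2s}|<\ell s^{(d-1)/2}/\log^{2d}s\mid\CF_\sigma\big)\le\exp(-\log^{3/2}s).
\]
\end{lemma}

\begin{proof}
Let $w=\int_\sigma^{\sigma+s}u_t\,dt$. A site attaches at most once, so $\int_\sigma^\infty p_t(x)e_t(x)\,dt$ is dominated by a standard exponential variable. Hence, outside an event of probability $Cs^{2d}e^{-\log^2s}$, we have $0\le\Delta w\le\eps^{-1}\log^2s$ on $B(0,2s^2)$.

Put $b=\sqrt s/\log^2s$. For $0\le i\le\ell/4b$ choose $y_i\in V_\sigma$ with $\big||y_i|-4bi\big|\le1$. In $B(y_i,2b)$ write $w=w_1-w_2$, where $w_1$ is harmonic with the boundary values of $w$. Then $0\le w_2\le C\eps^{-1}b^2\log^2s$. Since $w(y_i)=0$, we have $w_1(y_i)=w_2(y_i)$, and (P1) gives $w\le C\eps^{-1}b^2\log^2s$ on $B(y_i,b)$. Therefore $u_{\sigma+s}\le w/s\le1/2$ on $\Gamma=\BZ^d\cap\bigcup_iB(y_i,b)$.

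A walk that hits $\Gamma$ thus hits $K_{\sigma+s}$ with probability at least $1/2$. With $\mathfrak g$ the Green function, this gives
\[
2\capa K_{\sigma+s}\ge\capa\Gamma\ge\frac{|\Gamma|}{\max_{x\in\Gamma}\sum_{y\in\Gamma}\mathfrak g(x,y)}\ge\frac{c\,\ell\,b^{d-3}}{\log s}.
\]
During the next $s$ units of time, particles attach at rate at least $\eps\capa K_{\sigma+s}$. A Poisson tail bound finishes the proof.
\end{proof}

The next lemma bounds $u$ from below in front of a thin needle. Let $\gamma(i)=i^{-1/2}$ if $d=2$, and $\gamma(i)=1/\log(2i)$ if $d\ge3$.

\begin{lemma}\label{lem:tip}
Let $r$ be sufficiently large, $z\in\BZ^d$, $x_0\in\BR^d$, and $r\le s\le\rho=|z-x_0|\le r^4$. For $v\ge0$ write $x_v=x_0+v(z-x_0)/\rho$. Suppose that $\dist([x_s,z],K)\ge r/2$ and that
\begin{equation}\label{eq:thin}
K\cap B(z,\rho-100r)\text{ lies within distance $100r$ of the segment }[x_0,x_s].
\end{equation}
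Then $u(x_s)\ge c\,(s/\rho)\,\gamma(s/r)\,u(z)$.
\end{lemma}

\begin{proof}
Put $b=100r$ and $m=\min(s,\rho-s)$. By (P1), applied along $[x_s,z]$, the values of $u$ at two points of this segment at distance at most $2000b$ are comparable. By \eqref{eq:thin}, the ball $B_0=B(z,\rho-s-2b)$ is empty.

Suppose first that $m\le1000b$. If $\rho-s\le2000b$, then $u(x_s)\ge cu(z)$. Otherwise $s\le1000b$, and (P2) in $B_0$ gives $u(x_s)\ge cu(x_{s+2000b})\ge c(s/\rho)u(z)$.

Now let $m>1000b$. By (P2) in $B_0$, we have $u(x_{s+m/2})\ge c(s/\rho)u(z)$. Let $\Gamma$ be the half line from $x_s$ through $x_0$. Since $B(x_s,0.9m)\subset B(z,\rho-b)$, the part of $K$ in $B(x_s,0.9m)$ lies within $b$ of $\Gamma$. Let $\Sigma$ be the half of the sphere $\partial B(x_s,m/2)$ that faces $z$. By (P1), $u\ge c(s/\rho)u(z)$ within distance $b$ of $\Sigma$.

We claim that there is a point $y$ within $4b$ of $x_{s+20b}$ with the following property. With probability at least $c\gamma(m/r)$, Brownian motion from $y$ leaves $B(x_s,m/2)$ through $\Sigma$ before coming within $2b$ of $\Gamma$.

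For $d=2$ use a complex coordinate $w$ in which $\Gamma=(-\infty,0]$, and let $y=20b$. The function $f(w)=\operatorname{Re}(w^{1/2}+2w^{3/2}/m)$ is harmonic off $\Gamma$, and $f\le2\operatorname{Re}w^{1/2}$ for $|w|\le m/2$. So $f\le2\sqrt{2b}$ near $\Gamma$ and $f\le2\sqrt m$ on $\Sigma$. On the other half of the circle $f\le0$. As $f(y)\ge\sqrt{20b}$, optional stopping proves the claim.

For $d\ge3$ displace $x_{s+20b}$ by $4b$ orthogonally to $\Gamma$. Looking at two transverse coordinates, the motion leaves the ball before coming within $2b$ of the line containing $\Gamma$ with probability at least $\log2/\log(m/4b)$. By reflection in the equatorial hyperplane, at least half of this probability corresponds to exits through $\Sigma$.

By (P6) and $m\le r^4$, a random walk from $y$ comes within $b$ of $\Sigma$ before hitting $K$ or leaving $B(x_s,0.9m)$, with probability at least $c\gamma(m/r)\ge c\gamma(s/r)$. So $u(y)\ge c(s/\rho)\gamma(s/r)u(z)$. Finally $u(x_s)\ge cu(y)$ by (P1).
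\end{proof}

\section{Multi-scale construction}\label{sec:construction}

At the lattice scale we can choose between a fast and a slow growth rate, with ratio $1/\eps$. The construction reproduces this choice on larger and larger scales, with an increasing ratio. Suppose that the choice is available at scale $r$, and consider the scale $Lr$. If we use fast growth to build a thin needle, the crossing time is multiplied by $L^{\kappa+o(1)}$, where
\[
\kappa=3/2\quad(d=2),\qquad\kappa=1\quad(d\ge3).
\]
If we use fast growth only to keep the front round, so that it advances by slow growth alone, the crossing time is multiplied by $L^{2-o(1)}$. Since $\kappa<2$, the ratio improves, and this pays for the errors.

\subsection{Parameters}
Let $L_k=L_0+\lfloor\log^{1/3}(k+1)\rfloor$, $r_0=10dL_0^2$, and
\begin{gather*}
r_{k+1}=L_kr_k,\qquad q_k=r_k^{-20d},\qquad\Lambda_k=e^{L_k^3}\log^7r_k,\\
T_{k+1}=L_k^\kappa(\log L_k)^3\,T_k,\qquad W_k=L_k^{d+1}T_k,\qquad S_{k+1}=\frac{L_k^2}{\log L_k}\,S_k.
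\end{gather*}
We choose the integer $L_0$ large, then $T_0$ large, then $S_0$ large, and finally $\eps$ small. All four depend only on $d$. The constants $c,C$ do not depend on them, and we use without comment that $L_0$ is large.

Note that $L_k^2\le r_k$. The quantity $S_k/(T_k\log^7r_k)$ at least doubles at each step, while $e^{L_k^3}$ grows at most polynomially in $k$. So we can choose $S_0$ such that
\begin{equation}\label{eq:gap}
S_k\ge\Lambda_kT_k\qquad\text{for all }k\ge0.
\end{equation}
Since $L_k\to\infty$ slowly,
\begin{equation}\label{eq:asymp}
L_k=r_k^{o(1)},\qquad\Lambda_k=r_k^{o(1)},\qquad T_k=r_k^{\kappa+o(1)},\qquad S_k=r_k^{2+o(1)}.
\end{equation}
Let $G_k=(r_k/10d)\BZ^d\subset\BZ^d$. Every point of $\BR^d$ is within $r_k/10$ of $G_k$. Put $m^k(z)=\max_{B(z,r_k/4)}u$. Whenever we discuss the passage from level $k$ to level $k+1$, we write
\[
r=r_k,\qquad L=L_k,\qquad R=r_{k+1}=Lr.
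\]

\subsection{Operations}
An {\bf operation} of level $k$ is started at a stopping time and at a site $z$. There are two kinds. In the table, $v>0$ is the initial value.
\begin{center}
\begin{tabular}{l|c|c|c|c}
 & requirement & zone & value & time allowance\\\hline
{\bf strike} & $\dist(z,K)\le2r_k$ & $B(z,3r_k)$ & $u(z)$ & $T_k/v$\\
{\bf sweep} & $\dist(z,K)\le r_k$ & $B(z,4r_k)$ & $m^k(z)$ & $W_k/v$
\end{tabular}
\end{center}
An operation {\bf succeeds}, and ends, as soon as its value is at most $v/2$. It {\bf fails} if its allowance runs out first. It may also be {\bf cancelled} from outside, and then it neither succeeds nor fails. When an operation ends, the operations it has called are cancelled. A {\bf $k$-zone} is the zone of a running operation of level $k$. The control is
\[
p_t(x)=1\ \text{ if $x$ lies in a $0$-zone at time $t-$},\qquad p_t(x)=\eps\ \text{ otherwise}.
\]
Operations of level $0$ call nothing. Higher ones act only by calling other operations, as follows.

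\smallskip
\emph{Needles.} Let $x_0\in K$ and $z\in\BZ^d$, and use the notation $\rho,x_v$ of Lemma \ref{lem:tip}. Let $s^*$ be the largest $v\in[0,\rho]$ with $\dist(x_v,K_t)\le r$. The {\bf position} $s$ is $\rho$ if $s^*=\rho$, and otherwise it is $s^*$ rounded down to a multiple of $r/2$. The position is nondecreasing in time, and $\dist(x_s,K_t)\le3r/2$. If $s<\rho$, then $s\ge r$ and $\dist([x_s,z],K_t)\ge r/2$. To {\bf drive a needle} of level $k$ from $x_0$ to $z$ is to call strikes of level $k$ one after another, each at the site nearest to the current $x_s$. Their initial values are positive as long as $u(z)>0$.

\smallskip
\emph{A strike of level $k+1$} at $z$ drives a needle of level $k$ to $z$, from a site of $K$ that is nearest to $z$ when the strike starts.

\smallskip
\emph{A sweep of level $k+1$} at $z$ sets $\theta=v/2$, $Y=G_k\cap B(z,R/2)$ and $j=\lceil\log_2(4|Y|)\rceil$. It has two phases, which are divided into time slots. An operation still running at the end of its slot is cancelled.
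\begin{enumerate}[(1)]
\item Each $y\in Y$ in turn gets a slot of length $9jHT_{k+1}/\theta$. In it, strikes of level $k+1$ are called at $y$, one after another, as long as $u(y)>\theta/H$.
\item The set $Y$ is split into $(100d)^d$ classes, each of which is $10r$-separated. Each class in turn gets a slot of length $9jW_k/\theta$. In it, simultaneously for all $y$ in the class that have $\dist(y,K)\le r$ when the slot starts, sweeps of level $k$ are called at $y$, one after another, as long as $m^k(y)>\theta$.
\end{enumerate}
The slots have total length at most $CL^d(\log L)T_{k+1}/\theta$, which is less than the allowance. In all cases the zone of a called operation lies inside the zone of its caller.

\subsection{Fences and guards}
The {\bf fence} of level $k$ is a growing family of balls $B(o,\rho_o)$, indexed by the {\bf active} centers $o\in G_{k+1}$. At time $0$ only the origin is active, with radius $R$. Put $D=60r$. A {\bf breach} occurs when a particle attaches at a site $x$ outside all the balls. Its {\bf type} is the set of active $o$ with $|x-o|\le\rho_o+D$. Each center in the type is then {\bf inflated}, meaning that its radius increases by $D$. When $\rho_o$ first reaches or exceeds $2R$, the center $o$ is {\bf saturated}, and all inactive centers in $B(o,3R)$ become active with radius $R$.

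The balls always cover $V_t$, since a new particle is adjacent to an old one. Once $o$ is saturated, $B(o,3R)$ is covered, so $o$ is never inflated again. Consequently
\begin{equation}\label{eq:fence}
\rho_o\le2R+D\quad\text{and}\quad\dist(o,V_t)\le6R\qquad\text{for every active }o.
\end{equation}

The {\bf guard} of level $k$, when it is switched on, has a {\bf region}. Unless stated otherwise, this is $\bigcup_oB(o,\rho_o-2D)$, the union being over the active centers of the fence of level $k$. Put $\delta_k=H^{-50L_k^2}/\log^2r_k$. At every $z\in G_k$ that is within distance $r_k$ both of the region and of $K_t$, the guard calls a sweep of level $k$ at Poisson rate $\delta_k^2\,m^k_t(z)/W_k$. Conflicts are settled by two rules.
\begin{enumerate}[(R1)]
\item A call by the guard of level $k$ is ignored if its zone meets a $(k+1)$-zone.
\item When an operation of level $k+1$ starts, or a call by the guard of level $k$ is accepted, every running sweep called by the guard of level $k$ whose zone meets the new zone is cancelled.
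\end{enumerate}

\subsection{Stages}
Let $t_0=0$ and $t_{k+1}=S_k/\log^2r_k$, so that $t_{k+1}\ge2t_k$. {\bf Stage $k$} is the interval $[t_k,t_{k+1})$. During stage $k$ the guards of levels below $k$ are on, and there are no operations of level above $k$. At level $k$ we either drive a single needle, or switch on the guard of level $k$ with a prescribed ball as its region. This {\bf top level instruction} is specified in Section \ref{sec:steer}. All operations of level $k$ are cancelled at time $t_{k+1}$.

When a particle attaches, we first update the fences and end the operations that have succeeded, and only then start new ones. Only finitely many levels are in use at any time, and by (P4) the rates are locally bounded and the allowances locally bounded below. So the process is well defined.

\begin{lemma}\label{lem:exclusion}
While a strike of level $k+1$ is running, the only $k$-zones that meet its zone are those of the strikes it has called.
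\end{lemma}

\begin{proof}
We first show, by downward induction on $k$, that two running operations of level $k$ have disjoint zones unless one is a strike called by the other. A sweep runs at most one strike at a time, so we may ignore strikes called by sweeps. At the top level the claim holds by construction or by (R2). Below it, each operation was called by the guard or by an operation of level $k+1$. If at least one of the two was called by the guard, use (R1) and (R2). If they have the same caller of level $k+1$, use the construction. If they have different callers, use the induction hypothesis, noting that a sweep in its first phase calls nothing of level $k$.

The lemma follows in the same way from the claim at level $k+1$ and from (R1) and (R2).
\end{proof}

Suppose that $B(z,30r_k)$ is empty at time $\sigma$, and let $\tau$ be the first time at which $K$ meets $B(z,r_k)$. If no $k$-zone meets $B(z,30r_k)$ during $[\sigma,\tau)$, we say that a {\bf $k$-leak} from $\sigma$ occurs at $z$ at time $\tau$. The following theorem is the core of the paper. It assumes nothing about the shape of the cluster or the state of the lower levels.

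\begin{theorem}\label{thm:core}
For any top level instructions and every $k\ge0$ the following hold.
\begin{enumerate}
\item[$(a_k)$] Given the past at the time it starts, an operation of level $k$ fails with probability at most $1/2$.
\item[$(b_k)$] Let $\sigma\ge t_k$ be a stopping time, and let $z\in\BZ^d$ and $\theta>0$ be $\CF_\sigma$-measurable. Suppose that $B(z,30r_k)$ is empty at time $\sigma$ and $u_\sigma(z)\le\theta$. Given $\CF_\sigma$, the probability of a $k$-leak from $\sigma$ at $z$ by time $\sigma+S_k/\theta$ is at most $q_k$.
\end{enumerate}
\end{theorem}

The rest of the paper proceeds in three steps.
\begin{enumerate}[(I)]
\item Statements $(a_k)$ and $(b_k)$ imply $(a_{k+1})$, because slow growth has no time to disturb a needle.
\item They also imply $(b_{k+1})$, because the guard keeps $u$ small along the fence.
\item The top level instructions then steer the aggregate into a ball or a long cylinder.
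\end{enumerate}

\section{Speed of the operations}

We begin with repeated operations. A {\bf run} with threshold $\theta$ is an adapted sequence of operations of the same kind and level at the same site, called one after another. Each must have initial value at least $\theta$, and none may follow a cancelled one.

\begin{lemma}\label{lem:run}
Suppose that each operation of a run has allowance $T/v$ and fails with conditional probability at most $1/2$. Then the sum of the allowances has expectation at most $4T/\theta$. For every integer $j\ge1$, the run lasts for time $9jT/\theta$ or more with probability at most $2^{-j}$.
\end{lemma}

\begin{proof}
The expected sum is at most twice the expected sum over the operations that do not fail. The initial values of these decrease by a factor of at least $2$ each time, and are at least $\theta$. So their allowances add up to at most $2T/\theta$.

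By Markov's inequality the run lasts for time $8T/\theta$ with probability at most $1/2$. The operation then in progress ends within a further time $T/\theta$, and we can start the argument again.
\end{proof}

\begin{lemma}\label{lem:needle}
Assume $(a_k)$. Drive a needle of level $k$ from $x_0$ to $z$, where $\rho\le Nr\le r^4$ and $N\ge2$. Consider the strikes that it starts before the first time at which $u(z)<\theta$ or \eqref{eq:thin} fails for the current position. Given the past at the start of any one of them, the allowances of this and the remaining ones have expected sum at most $CN^\kappa(\log^2N)\,T_k/\theta$. No single allowance exceeds this bound.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tip}, the strikes at position $ir/2<\rho$ form a run with threshold $c(i/N)\gamma(i/2)\theta$, where $2\le i\le2N$. Those at position $\rho$ form a run with threshold $\theta$. By Lemma \ref{lem:run}, the expected sum is at most
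\[
\frac{CT_k}{\theta}\Big(1+\sum_{i=2}^{2N}\frac{N}{i\,\gamma(i/2)}\Big)\le\frac{CN^\kappa(\log^2N)\,T_k}{\theta}.
\]
The same thresholds bound the individual allowances.
\end{proof}

\begin{lemma}\label{lem:astep}
Statements $(a_k)$ and $(b_k)$ imply $(a_{k+1})$.
\end{lemma}

\begin{proof}
Consider a strike of level $k+1$ at $z$, started at time $\sigma$ with initial value $v$. At that time the open ball of radius $\rho\le2R$ around $z$ is empty. Let $z'\in G_k$ satisfy $|z'-z|<\rho-30r$. Then $B(z',30r)$ is empty, and a chain of applications of (P1) gives $u_\sigma(z')\le H^{CL}v$. By \eqref{eq:gap}, $S_k/(H^{CL}v)$ exceeds the allowance $T_{k+1}/v$. So by $(b_k)$, the probability of a $k$-leak from $\sigma$ at some such $z'$ within the allowance is at most $CL^dq_k\le1/4$.

Suppose that the strike is running at time $t$ and that no such leak has occurred. Let $x\in K_t\cap B(z,\rho-100r)$, and let $z'$ be the point of $G_k$ nearest to $x$. Some $k$-zone has met $B(z',30r)$ since time $\sigma$. By Lemma \ref{lem:exclusion} it belonged to the needle, so $x$ is within $35r$ of $[x_0,x_s]$. Thus \eqref{eq:thin} holds. Also $u_t(z)>v/2$, since the strike has not yet succeeded.

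Hence, if the strike fails and there is no leak, the strikes counted in Lemma \ref{lem:needle}, with $N=2L$ and $\theta=v/2$, take total time at least $T_{k+1}/v$. By Markov's inequality this has probability at most $C/\log L\le1/4$. This proves $(a_{k+1})$ for strikes.

Now consider a sweep of level $k+1$ at $z$. It contains at most $2|Y|$ runs. By Lemma \ref{lem:run}, the probability that one of them is still above its threshold at the end of its slot is at most $2|Y|2^{-j}\le1/2$. Suppose that this does not happen and that all the slots are completed. After the first phase, $u(y)\le\theta/H$ for all $y\in Y$. If $y$ is skipped in the second phase, then $B(y,r)$ is empty at the start of its slot, and $m^k(y)\le\theta$ by (P1). If $y$ is not skipped, then $m^k(y)\le\theta$ at the end of its slot. The balls $B(y,r/4)$, $y\in Y$, cover $B(z,R/4)$. So $m^{k+1}(z)\le\theta$, and the sweep does not fail.
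\end{proof}

\section{Growth outside the zones and proof of Theorem \ref{thm:core}}

We first show that a guard quickly makes $u$ small on its region.

\begin{lemma}\label{lem:fill}
Assume $(a_k)$. Let $\sigma$ be a stopping time, and let a ball $B$ and a number $U>0$ be $\CF_\sigma$-measurable. Suppose that $B$ has radius at most $2L^2r$ and meets $K_\sigma$, and that $u_\sigma\le U$ on the $10r$-neighborhood $B^+$ of $B$. Put $\tau=\sigma+\Lambda_kT_k/U$. With conditional probability at least $1-q_k$, one of the following happens.
\begin{enumerate}[(i)]
\item We have $u_\tau\le U/(L\log^2r)$ on $B$.
\item At some time in $[\sigma,\tau]$, a $(k+1)$-zone meets $B^+$, or the guard of level $k$ is off, or its region does not contain $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta=\delta_k$. Call $z\in G_k$ \emph{pending} if it is within $r$ of both $B$ and $K_t$, and $m^k_t(z)>\delta U$.

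Suppose that at some time no point is pending, and let $y$ be a site of $B$. Follow the segment from $y$ to a site of $K\cap B$. This gives points $z_0,z_1,\dots\in G_k$ within $r$ of $B$, at most $41L^2$ in number, such that $|y-z_0|\le r/10$, $|z_{i+1}-z_i|\le r/2$, and the last one is within $r$ of $K$. Let $z_i$ be the first one within $r$ of $K$. Then $m^k(z_i)\le\delta U$, and the balls $B(z_l,r)$ with $l<i$ are empty. By (P1), $u(y)\le H^{i+1}\delta U\le U/(L\log^2r)$. So it is enough to reach a time at which no point is pending.

Divide time into trials of length $8W_k/(\delta^3U)$. At the start of a trial pick a pending point $z$. Call the trial \emph{good} if $m^k(z)$ is halved during it or an event listed in (ii) occurs. Until then the guard calls sweeps at $z$ at rate at least $\delta^3U/(2W_k)$. So with probability at least $1-e^{-2}$, either the trial is already good or a call is made in its first half. The sweep has allowance at most $2W_k/(\delta U)$, and it fails with probability at most $1/2$.

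Apart from the events in (ii), this sweep can be cancelled only by a call of the same guard within distance $8r$ of $z$. Such calls have total rate at most $C\delta^2U/W_k$, so cancellation has probability at most $C\delta\le1/10$. Therefore each trial is good with conditional probability at least $1/4$.

Each of the at most $CL^{2d}$ points can be picked and halved at most $1+\log_2(1/\delta)$ times. By a binomial tail bound, $C(L^{2d}\log(1/\delta)+\log(1/q_k))$ trials suffice with probability at least $1-q_k$. They take time at most $e^{CL^2}(\log^7r)\,T_k/U\le\Lambda_kT_k/U$.
\end{proof}

A single breach may take no time at all, since the cluster may already touch the fence. However, two breaches of the same type force a leak.

\begin{lemma}\label{lem:pair}
Suppose that the fence of level $k$ has breaches of the same type at times $t_{k+1}\le\sigma_1<\sigma_2$, the second one at the site $x$. Suppose that no $(k+1)$-zone meets $B(x,D)$ during $[\sigma_1,\sigma_2)$. Let $z'$ be the point of $G_k$ nearest to $x$. Then $B(z',30r)$ is empty at time $\sigma_1$, and a $k$-leak from $\sigma_1$ occurs at $z'$ by time $\sigma_2$.
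\end{lemma}

\begin{proof}
Suppose that a site of $K_{\sigma_1}$ is within $D-2$ of $x$. It is within $2$ of a site of $V_{\sigma_1-}$, which lies in a ball of the fence. The center $o$ of that ball satisfies $|x-o|\le\rho_o(\sigma_1-)+D$, so $o$ belongs to the type of the second breach. Hence $o$ was inflated at time $\sigma_1$, and from then on its ball contained $x$. This is impossible, since $x$ is a breach. So $B(z',30r)\subset B(x,D-2)$ is empty at time $\sigma_1$.

A $k$-zone that meets $B(x,D)$ during $[\sigma_1,\sigma_2)$ is not inside a $(k+1)$-zone. It must therefore lie in the zone of a sweep called by the guard, and so within $5r$ of some ball $B(o,\rho_o-2D)$. But $x$ is outside the fence until time $\sigma_2$, so such a zone is at distance at least $2D-5r>D$ from $x$. Thus no $k$-zone meets $B(z',30r)$ during $[\sigma_1,\sigma_2)$, while $K_{\sigma_2}$ meets $B(z',r)$.
\end{proof}

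\begin{lemma}\label{lem:bstep}
Statements $(a_k)$ and $(b_k)$ imply $(b_{k+1})$.
\end{lemma}

\begin{proof}
Let $\sigma,z,\theta$ be as in $(b_{k+1})$. By (P1), $u\le U:=H\theta$ on $B(z,15R)$ from time $\sigma$ on. Let $\zeta\ge\sigma$ be the first time at which a $(k+1)$-zone meets $B(z,30R)$.

By \eqref{eq:fence}, all centers of the fence of level $k$ in $B(z,7R)$ are inactive at time $\sigma$. When $K$ meets $B(z,R)$, there is an active center in $B(z,4R)$, and it was activated by the saturation of a center in $B(z,7R)$. So a leak requires that one of the at most $C$ centers $o\in B(z,7R)$ goes from radius $R$ to radius $2R$ during $(\sigma,\zeta]$.

Fix such an $o$. The breaches that inflate $o$ lie in $B(o,3R)$, and their types are subsets of $G_{k+1}\cap B(o,6R)$. So there are at most $N=N(d)$ possible types. After three inflations, the ball $B(o,\rho_o-2D)$ contains the site of the first of these breaches. Group the later inflations of $o$ into \emph{rounds} of $2N+2$. The number $n$ of complete rounds before saturation satisfies $cL\le n\le L$.

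Consider one round. Let $\tau_0$ be the time of the inflation preceding it, let $\rho=\rho_o(\tau_0)$, and let $B=B(o,\rho-2D)$. By (P3) there is a constant $C_1=C_1(d)$ such that
\begin{equation}\label{eq:flat}
u\le U/L\text{ on }B\quad\Longrightarrow\quad u\le C_1U/L\text{ on }B(o,\rho+(2N+4)D).
\end{equation}
Call the round \emph{short} if it is completed by time $\min\{\zeta,\ \tau_0+LS_k/(C_1U)\}$. We claim that
\begin{equation}\label{eq:short}
\prob(\text{the round is short}\mid\CF_{\tau_0})\le CL^dq_k.
\end{equation}

Apply $(b_k)$ at each of the $2N+2$ breach times $\sigma'$ of the round, and at each of the at most $CL^d$ points $z'\in G_k\cap B(o,4R)$ for which $B(z',30r)$ is empty at time $\sigma'$. Use the bound $C_1U/L$ for $u_{\sigma'}(z')$ when it holds, and the bound $U$ otherwise. Also apply Lemma \ref{lem:fill} to $B$ at time $\tau_0$. The exceptional events have total probability at most $CL^dq_k$. Suppose that none of them occurs and that the round is completed by time $\zeta$.

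Two of the first $N+1$ breaches have the same type. By Lemma \ref{lem:pair}, they are more than $S_k/U\ge\Lambda_kT_k/U$ apart in time. So by the $(N+1)$st breach, Lemma \ref{lem:fill} has given $u\le U/L$ on $B$. Two of the last $N+1$ breaches also have the same type, and \eqref{eq:flat} applies to the point $z'$ associated with them in Lemma \ref{lem:pair}. So they are more than $LS_k/(C_1U)$ apart, and the round is not short. This proves \eqref{eq:short}.

If $o$ saturates by time $\zeta$ and at most one round is short, then saturation takes time at least
\[
(n-1)\frac{LS_k}{C_1U}\ge\frac{cL^2S_k}{\theta}>\frac{S_{k+1}}{\theta}.
\]
By \eqref{eq:short}, the probability that some $o$ has two short rounds is at most $CL^2(L^dq_k)^2$. Since $L^2\le r$, this is at most $L^{-20d}q_k=q_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
By Lemmas \ref{lem:astep} and \ref{lem:bstep} it remains to treat $k=0$.

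While an operation of level $0$ with initial value $v$ is running, its zone contains a site $y$ with $u(y)>v/2$, and a lattice path of length at most $2dr_0$ from $y$ to $K$. Off $K$, the value of $u$ decreases by a factor of at most $2d$ in one step. So the first site $x$ of $K$ on the path has $e_t(x)\ge(2d)^{-2dr_0}v/2$, and $p_t(x)=1$. At most $(9r_0)^d$ particles can attach in the zone. Hence $(a_0)$ holds if $T_0$ is large enough.

A $0$-leak at $z$ requires a particle to attach in $B(z,r_0+1)$ while $p_t=\eps$ there. By (P1) this happens at rate at most $\eps H\theta(3r_0)^d$. So $(b_0)$ holds if $\eps H(3r_0)^dS_0\le q_0$.
\end{proof}

\section{Steering the aggregate}\label{sec:steer}

\begin{Proposition}\label{prop:steer}
Let $\beta\in[\frac1d,\frac2{d+1}]$. There are top level instructions, events $E_k$, and a deterministic function $\eta(t)\to0$, such that the following holds for all large $k$. We have $\prob(E_k^c)\le r_k^{-5d}$, and on $E_k$, for all $t\ge t_{k+2}$,
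\[
|V_t|\le t^{(d+1)/2+\eta(t)},\qquad\Big|\frac{\log\diam V_t}{\log|V_t|}-\beta\Big|\le\eta(t).
\]
If $\beta=1/d$, then in addition $V_t$ is within Hausdorff distance $\eta(t)\diam V_t$ of a Euclidean ball.
\end{Proposition}

\begin{proof}
Define $a\in[1/2,1/\kappa]$ by
\begin{equation}\label{eq:a}
\beta=a\quad(d=2),\qquad\beta=\frac{a}{a+(d-1)/2}\quad(d\ge3).
\end{equation}
By \eqref{eq:asymp}, $t=r_k^{2+o(1)}$ throughout stage $k$. We specify below finitely many \emph{exceptional events} for each stage $i$, of total probability at most $r_i^{-17d}$ when $i$ is large. Let $j(k)$ be the largest $j$ with $r_j^3\le r_k$, and let $E_k$ be the event that no exceptional event of a stage $i\ge j(k)$ occurs. Since $r_{j(k)}=r_k^{1/3+o(1)}$, we have $\prob(E_k^c)\le r_k^{-5d}$ for large $k$. The events $E_k$ increase with $k$. All the $o(1)$ terms below are deterministic.

\smallskip
\emph{Confinement.} The first exceptional event of stage $i$ is that $K_{t_{i+1}}\not\subset B(0,r_i^3)$. Its probability is bounded by Lemma \ref{lem:speed}. The second is that an $i$-leak from $t_i$ occurs by time $t_{i+1}$ at some point of $G_i\cap B(0,2r_i^3)$. By (P4), $u\le\log^2r_i$ at these points, so by $(b_i)$ this event has probability at most $Cr_i^{2d}q_i$.

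In the absence of these two events, every site that joins $K$ during stage $i$ is within $35r_i$ either of $K_{t_i}$ or of a site at which the top level instruction has already called an operation in that stage. Let $\Gamma_t\ni0$ be an increasing family of sets such that a top level call made at a time $t$ in stage $i$ is within $r_i$ of $\Gamma_t$. Starting from $K_{t_{j(k)+1}}\subset B(0,r_k)$ and summing over the stages, we get that on $E_k$
\begin{equation}\label{eq:confine}
K_t\text{ lies within $40r_k$ of }\Gamma_t\qquad\text{for all }t\in[t_k,t_{k+1}].
\end{equation}

\smallskip
\emph{The case $a=1/2$.} Divide stage $k$ into $L_kL_{k+1}-L_k\le2L_k^2$ equal periods. In successive periods let $\varrho(t)$ take the values $r_{k+1},\,r_{k+1}+r_k,\dots,r_{k+2}-r_k$. The instruction is to switch on the guard of level $k$ with region $\Gamma_t=B(0,\varrho(t))$. By \eqref{eq:confine}, on $E_k$ we have $K_t\subset B(0,(1+40/L_k)\varrho(t))$ during stage $k$.

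By \eqref{eq:asymp}, for large $k$ each period is longer than $\Lambda_kT_k$. Lemma \ref{lem:fill}, with $U=\log^2r_k$, shows that $u\le1/L_k$ on $B(0,\varrho)$ at the end of each period with radius $\varrho$. The event that this fails is exceptional, and has probability at most $2L_k^2q_k$.

Fix $\eta\in(0,1)$. Suppose that at the end of such a period some ball $B(y,\eta\varrho)$ with $|y|=\varrho$ is empty. By (P4), $u((1+\eta/3)y)\ge c(\eta)$, and then (P1) gives $u\ge c(\eta)/H$ at sites of $B(0,\varrho)$ near $y$. This is impossible for large $k$. So each sphere used in stage $k$ is within distance $o(\varrho)$ of the cluster at the end of its period.

At a time $t$ in stage $k+1$, the radii of the completed periods of stages $k$ and $k+1$ are $r_{k+1}$-dense in $[0,\varrho(t)]$, and $r_{k+1}=o(\varrho(t))$. Hence the Hausdorff distance between $V_t$ and $B(0,\varrho(t))$ is $o(\varrho(t))$. In this case we put $\ell_k=r_{k+1}$.

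\smallskip
\emph{The case $a>1/2$.} Let $\ell_k=N_kr_k$, where
\[
N_k=\Big\lfloor\min\Big\{r_k^{2a-1},\ \Big(\frac{t_{k+1}}{T_k\log^4r_k}\Big)^{1/\kappa}\Big\}\Big\rfloor.
\]
The sequence $N_k$ is nondecreasing, $1\le N_k\le r_k$, and $\ell_k=r_k^{2a+o(1)}$ by \eqref{eq:asymp}. In stage $k$ we drive a needle of level $k$ from $0$ to $z_k=(100\ell_k,0,\dots,0)$. We stop calling strikes once the position is at least $\ell_k$ or $u(z_k)=0$.

Let $\Gamma_t$ be the segment of the first axis from $0$ to the largest position at which a top level strike has been called so far. In stage $k$ its length is at most $\ell_k$, and it exceeds the current position by at most $r_k/2$. So on $E_k$, by \eqref{eq:confine}, condition \eqref{eq:thin} holds throughout stage $k$. Also $K_t\subset B(0,41\ell_k)$, and hence $u(z_k)\ge c$ by (P4).

By Lemma \ref{lem:needle}, the strikes started while these conditions hold take expected total time at most $CN_k^\kappa(\log^2r_k)T_k\le Ct_{k+1}/\log^2r_k$. Iterating Markov's inequality as in Lemma \ref{lem:run}, they take time $t_{k+1}/2$ or more with probability at most $\exp(-c\log^2r_k)$. We declare this event exceptional. Then on $E_k$ the position reaches $\ell_k$ during stage $k$.

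\smallskip
\emph{Conclusion.} In both cases $\ell_k=r_k^{2a+o(1)}$ and, on $E_k$,
\[
\ell_k/4\le\rad V_{t_{k+1}}\le r_k^{2a+o(1)},\qquad|V_{t_{k+1}}|\le r_k^{2a+d-1+o(1)}.
\]
So on $E_k$ we have $\diam V_t=t^{a+o(1)}$ and $|V_t|\le t^{a+(d-1)/2+o(1)}$ for $t\ge t_{k+2}$.

If $d=2$, the total attachment rate lies in $[\eps,1]$. Declaring the event $|V_{t_{k+1}}|\notin[\eps t_{k+1}/2,\,2t_{k+1}]$ exceptional gives $|V_t|=t^{1+o(1)}$. If $d\ge3$, apply Lemma \ref{lem:volume} with $\sigma=t_{k+1}$, $s=t_{k+1}/2$ and $\ell=\ell_k/4$, and declare its bad event exceptional. This gives $|V_t|=t^{a+(d-1)/2+o(1)}$. The proposition now follows from \eqref{eq:a}.
\end{proof}

\section{Proof of Theorem \ref{thm:range}: The range of exponents}

\begin{proof}[Proof of (i)]
The lower bound follows from $n\le C(1+\rad A_n)^d$. For the upper bound, realize $(A_n)$ as the jump chain of the controlled aggregate with $p_t(x)=p(V_{t-},x)$. Let $\sigma$ be the first time at which the radius is at least an integer $m$.

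By Lemma \ref{lem:speed} and (P5), outside an event of probability $Cm^d(e/10)^m$, the radius stays below $3m$ for a further time $cm^{3/2}$ if $d=2$, and $cm$ if $d\ge3$. For $d=2$, at least $c\eps m^{3/2}$ particles attach during this time, outside an event of exponentially small probability. For $d\ge3$, Lemma \ref{lem:volume} with $\ell=m$ shows that the cluster then has at least $m^{(d+1)/2-o(1)}$ particles. The error probabilities are summable in $m$. So almost surely $\rad A_n\ge3m$ implies $n\ge m^{(d+1)/2-o(1)}$.
\end{proof}

For part (ii) we remove the memory from the control. Let $\hat V_n$ be the state of a controlled aggregate when it has $n$ particles.

\begin{lemma}\label{lem:markov}
For every controlled aggregate there is an $\eps$-sticking rule whose DLA satisfies $\prob(A_n\in\mathcal C)=\prob(\hat V_n\in\mathcal C)$ for every $n$ and every family $\mathcal C$ of finite sets that is invariant under the isometries of $\BZ^d$.
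\end{lemma}

\begin{proof}
Below, $g$ runs over the isometries of $\BZ^d$. Only the finitely many $g$ with $0\in gA$ contribute, and $e_A$ is extended to all finite connected sets by translation. Define
\[
\tau(A)=\sum_g\ev\int_0^\infty\ind_{\{V_t=gA\}}\,dt,\qquad p(A,x)=\frac1{\tau(A)}\sum_g\ev\int_0^\infty\ind_{\{V_t=gA\}}\,p_t(gx)\,dt,
\]
with $p=1$ if $\tau(A)=0$. Each $\tau(A)$ is finite, because the rate of leaving $gA$ is bounded below. So $p$ is an $\eps$-sticking rule.

For $|A|=n$ put $\mu(A)=\sum_g\prob(\hat V_n=gA)$. The compensator formula gives
\[
\sum_g\prob\big(\hat V_n=gA,\ \hat V_{n+1}=g(A\cup\{x\})\big)=\tau(A)\,p(A,x)\,e_A(x).
\]
The sum of the left side over $x$ is $\mu(A)$. Hence the left side equals $\mu(A)Q(A,x)$, where $Q$ is the transition probability of DLA with rule $p$. Therefore
\[
\mu(A')=\sum_x\mu(A'\setminus\{x\})\,Q(A'\setminus\{x\},x),
\]
where $x$ runs over the sites of $A'$ whose removal leaves it connected.

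Since $Q$ is invariant, the function $A\mapsto\sum_g\prob(A_{|A|}=gA)$ satisfies the same recursion, and it agrees with $\mu$ on singletons. So the two functions are equal. Dividing by the order of the stabilizer of $A$, we see that the orbit of $A$ has the same probability under both processes.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $\eps$ from Section \ref{sec:construction}, the controlled aggregate of Proposition \ref{prop:steer}, and the rule given by Lemma \ref{lem:markov}. For large $n$ let $k$ be the largest integer with $r_k^{2d}\le n$. Then $\prob(E_k^c)\le r_k^{-5d}\le n^{-2}$. On $E_k$ we have $|V_{t_{k+2}}|\le r_k^{d+1+o(1)}<n$, so $\hat V_n=V_t$ for some $t>t_{k+2}$.

The diameter is invariant under isometries. Hence, for each $\eta>0$ and all large $n$,
\[
\prob\Big(\Big|\frac{\log\diam A_n}{\log n}-\beta\Big|>\eta\Big)=\prob\Big(\Big|\frac{\log\diam\hat V_n}{\log n}-\beta\Big|>\eta\Big)\le n^{-2}.
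\]
Since $\rad A_n\le\diam A_n\le2\rad A_n$, the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:ball}: Convergence to a ball}

\begin{proof}
Use the rule just constructed for $\beta=1/d$. For $\eta>0$ let $\mathcal C_\eta$ be the family of finite sets $A$ whose Hausdorff distance from every Euclidean ball exceeds $\eta\diam A$. This family is invariant under isometries. With $k$ chosen as above, Proposition \ref{prop:steer} and Lemma \ref{lem:markov} give, for all large $n$,
\[
\prob(A_n\in\mathcal C_\eta)=\prob(\hat V_n\in\mathcal C_\eta)\le\prob(E_k^c)\le n^{-2}.
\]
So almost surely there are balls $B(z_n,\varrho_n)$ at Hausdorff distance $o(\diam A_n)$ from $A_n$. Then $2\varrho_n/\diam A_n\to1$, and the theorem follows.
\end{proof}

\end{document}
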